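\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\bk}{\mathbf k}
\newcommand{\sub}{\subseteq}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{claimproof}{\proof\renewcommand*\qedsymbol{$\square$ (claim)}}{\endproof}

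\title{On the Jacobian property in P-minimal and C-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that definable functions in P-minimal fields, and in C-minimal fields of residue characteristic zero, satisfy the Jacobian property, the valued field form of the monotonicity theorem. In the C-minimal case the finitely many centres are taken in a spherical completion. The proof also shows that P-minimal fields with definable Skolem functions are $1$-h-minimal, and that $0$-h-minimality implies $1$-h-minimality for valued fields of rank one.
\end{abstract}

\maketitle

\section{Introduction}

P-minimal and C-minimal fields are two classical analogues of o-minimality for valued fields \cite{HM94,HM97}. They are expansions of $p$-adically closed, respectively algebraically closed, valued fields such that, in every model of their theory, each definable subset of the line is already definable in the pure valued field. The theory of o-minimal structures rests on the monotonicity theorem, and the problem of finding its counterpart in these two classes goes back to the papers of Haskell and Macpherson just cited.

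The expected counterpart is the \emph{Jacobian property}. The monotonicity theorem says that the sign of the divided difference
\[m_f(x,y)=\frac{f(x)-f(y)}{x-y}\]
is constant on each interval cut out by a suitable finite set. The Jacobian property says that its leading term is constant on each ball next to a suitable finite set. It is a basic ingredient of motivic integration, and is known for fields with analytic structure \cite{CL}, for V-minimal fields \cite{HK} and, more generally, for $1$-h-minimal fields \cite{CHR,CHRV}. The last two classes are defined by axioms that control the parameters over which centres of balls can be defined. P-minimality and C-minimality impose no such control; see \cite[\S1.2]{JohC}.

For P-minimal and C-minimal fields, the results known to us are local: they concern unspecified small neighbourhoods of all but finitely many points. A local Jacobian property was obtained, under additional hypotheses, by Kuijpers and Leenknegt \cite{KL} in the P-minimal case and by Cubides Kovacsics and Delon \cite{CD20} in the C-minimal case. Johnson then proved generic differentiability for all P-minimal fields \cite{JohP} and for definably complete C-minimal fields of characteristic zero \cite{JohC}.

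We prove the global statement. Let $\rv_n$ be the leading term map modulo $1+n\mathfrak m$, and let $K^s$ be a spherically complete immediate extension of $K$. For a finite nonempty $C\sub K^s$ and an integer $q\geq1$, a \emph{ball $q$-next to $C$} is an infinite fibre of the map $K\ni x\mapsto(\rv_q(x-c))_{c\in C}$. Our main result (Corollary \ref{C:main}) is:

\begin{introtheorem}\label{T:A}
Let $\CK$ be a P-minimal field, or a C-minimal field of residue characteristic $0$. Let $f:K\to K$ be definable and $n\geq 1$. There are a finite set $C\sub K^s$ and an integer $q\geq 1$ such that, for every ball $B$ which is $q$-next to $C$:
\begin{enumerate}
\item $\rv_n(m_f(x,y))$ is the same for all distinct $x,y\in B$;
\item $f$ maps every closed ball contained in $B$ onto a closed ball or a point.
\end{enumerate}
If $\CK$ is P-minimal, or if every definable chain of closed balls has nonempty intersection, one can take $C\sub K$. As $f$ varies in a definable family, $q$ can be kept fixed and $\#C$ bounded.
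\end{introtheorem}

The approach comes from the work of Acosta, Halevi, Hasson, Johnson and Peterzil \cite{AHHJP} on weakly o-minimal fields, which builds on \cite{JohW}. They compare a function with a line whose slope is chosen from its divided differences, so that the two cross more often than a definable subset of the field can accommodate. They also let derivatives and break points be cuts instead of field elements. We use both ideas. Here a secant line approximates the graph along an infinite arithmetic progression, and this forces the slope at one scale to persist at slightly smaller scales (Lemma \ref{L:secant}). The role of cuts is played by chains of balls.

The argument needs only a parameter-free form of Hensel minimality, which we call \emph{weak h-minimality} (Definition \ref{D:weak}). It holds in the fields of Theorem \ref{T:A} and in $0$-h-minimal fields. We prove (Theorems \ref{T:JP} and \ref{T:diff}):

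\begin{introtheorem}\label{T:B}
Let $\CK$ be weakly h-minimal with definably complete value group, and let $f:K\to K$ be definable. Then the conclusion of Theorem \ref{T:A} holds for $f$. Moreover, outside a finite set, $f$ is strictly differentiable with derivative in the completion of $K$.
\end{introtheorem}

The last sentence gives a common proof of the differentiability theorems for P-minimal, V-minimal and, in residue characteristic $0$, C-minimal fields; compare the discussion at the end of \cite{JohC}.

Vermeulen \cite{Ver} asks whether $0$-h-minimality and $1$-h-minimality are equivalent. We show that they are for expansions of fields such as $\mathbb Q_p$, $\mathbb C_p$ and $\mathbb C((t))$ (Theorem \ref{T:01} and Corollary \ref{C:skolem}):

\begin{introtheorem}\label{T:C}
\begin{enumerate}
\item A $0$-h-minimal field whose value group has no definable nontrivial proper convex subgroup is $1$-h-minimal. This applies to every $0$-h-minimal field of rank one.
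\item A P-minimal field with definable Skolem functions is $1$-h-minimal.
\end{enumerate}
\end{introtheorem}

C-minimal fields of mixed characteristic are not covered; see Question \ref{Q:mixed}.

\subsection*{AI Statement.} This paper was written by an AI system.

\section{Preliminaries and Notation}

Throughout, $\CK$ is an expansion of a nontrivially valued field $K$ of characteristic $0$, with complete theory $T$. Definable means definable with parameters, and all minimality notions refer to $T$. The valuation ring is $\CO$, its maximal ideal is $\mathfrak m$ and the residue field is $\bk$. We write the valuation multiplicatively, with value group $\Gamma=|K^\times|$. A \emph{closed ball} is a set $B(x,r)=\{y:|y-x|\leq r\}$ with $r\in\Gamma$. A set $X$ \emph{splits} a set $B$ if it meets $B$ without containing it.

For an integer $n\geq1$, let $\rv_n:K\to\RV_n=K^\times/(1+n\mathfrak m)\cup\{0\}$ be the natural map. Thus $\rv_n(x)=\rv_n(y)$ if and only if $x=y=0$ or $|x-y|<|nx|$. We omit the index when $n=1$ and write $\RV_\bullet$ for the union of the $\RV_n$. Parameters from $\Gamma$ or $\bk$ count as parameters from $\RV$. A finite set $C$ \emph{$q$-prepares} $X\sub K$ if $X$ splits no ball $q$-next to $C$.

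We call $\Gamma$ \emph{definably complete} if every nonempty definable subset of $\Gamma$ which is bounded above has a supremum. As in \cite{AHHJP}, a cut of $\Gamma$ (both sides nonempty) is \emph{valuational} if it is invariant under multiplication by some $\theta\neq1$. Such a cut has no endpoint, so if $\Gamma$ is definably complete then no valuational cut is definable. The invariance group of a definable valuational cut is a definable nontrivial proper convex subgroup. Both definable completeness and the absence of such subgroups depend only on $T$.

We follow \cite{CHRV} for Hensel minimality, omitting the superscript ``mix''. So $T$ is \emph{$0$-h-minimal} if, in every model and for all $A\sub K$ and $n$, every $(A\cup\RV_n)$-definable subset of $K$ is $q$-prepared, for some $q$, by a finite $A$-definable set.

\begin{fact}\label{F:h}
\begin{enumerate}
\item \cite[Corollary 2.3.4]{CHRV} If $T$ is $0$-h-minimal and $W\sub K\times\RV_n^k$ is definable, then for some $q$ a single finite subset of $K$ $q$-prepares all the fibres $W_\xi\sub K$.
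\item \cite[Theorem 2.2.8]{CHRV} $T$ is $1$-h-minimal if the following hold in every model, for all $A\sub K$, all $n$ and all $(A\cup\RV_n)$-definable $f:K\to K$. First, there are a finite $A$-definable $C$ and $q$ such that $|m_f|$ is constant on each ball $q$-next to $C$. Second, $f$ has only finitely many infinite fibres.
\item \cite[\S6.2]{CHR} Pure henselian valued fields of characteristic $0$ are $1$-h-minimal, hence $0$-h-minimal.
\end{enumerate}
\end{fact}

The next fact is due to Cubides Kovacsics and Delon, its second part by way of \cite{DH}.

\begin{fact}\cite{CD22}\label{F:P}
Let $\CK$ be P-minimal. Every definable chain of closed balls has nonempty intersection. Every definable subset of $K\times\Gamma^k$ is definable in the pure valued field. In particular, $\Gamma$ is definably complete.
\end{fact}

\begin{fact}[{\cite{HM94}; see \cite[\S2.1]{JohC}}]\label{F:C}
Let $\CK$ be C-minimal. Then $\Gamma$ is divisible and o-minimal, hence definably complete, and $\bk$ is strongly minimal and stably embedded. A definable subset of $\Gamma^k\times\bk$ has only finitely many distinct fibres over $\Gamma^k$.
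\end{fact}

To treat all residue characteristics together we use the valuation $\|\cdot\|$ with ring $\bigcup_n n^{-1}\CO$. It has residue characteristic $0$, and equals $|\cdot|$ if $\bk$ has characteristic $0$. For $r=|x|\in\Gamma$ we put $\|r\|=\|x\|$. A \emph{coarse ball} of radius $\rho\in\|K^\times\|$ is a set $\{y:\|y-x\|\leq\rho\}$, and the \emph{hull} of $B(x,r)$ is the coarse ball of radius $\|r\|$ around $x$. We write
\[u\prec v\ \text{ if }\ u=0\text{ or }\|u\|<\|v\|,\qquad\qquad u\approx v\ \text{ if }\ u-v\prec v.\]
So $u\approx v$ if and only if $\rv_n(u)=\rv_n(v)$ for all $n$.

When $\CK$ is said to be sufficiently saturated, it is $\kappa$-saturated for a limit cardinal $\kappa>|T|$, and small means of size less than $\kappa$. In that case $\|\cdot\|$ is nontrivial, and its value group is densely ordered unless $\bk$ has characteristic $0$ and $\Gamma$ is discrete.

\section{Some basic properties of weakly h-minimal fields}

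\subsection{Thin families of balls}

\begin{definition}
A family $\CT$ of closed balls is \emph{$(q,N)$-thin} if it has no $N$ members $B(x_i,r_i)$ such that the balls $B(x_i,r_i/|q|)$ are pairwise disjoint. It is \emph{thin} if it is $(q,N)$-thin for some positive integers $q,N$.
\end{definition}

A thin family has no infinite subfamily with pairwise disjoint hulls. Conversely, if $\CK$ is sufficiently saturated, a definable family which is not thin has such subfamilies of every small size.

\begin{lemma}\label{L:centres}
If $\CT$ is $(q,N)$-thin, there is a nonempty $C\sub K^s$ of size at most $N$ such that no member of $\CT$ lies in a ball $q$-next to $C$. If $\CT$ is definable and definable chains of closed balls have nonempty intersection, we may take $C\sub K$.
\end{lemma}
\begin{proof}
We may assume $\CT\neq\emptyset$. Let $\CT'=\{B(x,r/|q|):B(x,r)\in\CT\}$, and let $b_1,\dots,b_l$ be a pairwise disjoint subfamily of $\CT'$ of the largest possible size. Every member of $\CT'$ meets some $b_i$. The members meeting $b_i$ form a chain, since two disjoint ones would both lie in $b_i$ and could replace it. Choose a point $c_i$ in the intersection of this chain, computed in $K^s$, or in $K$ under the extra hypothesis. If $B(x,r)\in\CT$ then $|q(x-c_i)|\leq r$ for some $i$. So $\rv_q(y-c_i)\neq\rv_q(x-c_i)$ whenever $|y-x|=r$.
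\end{proof}

\begin{definition}\label{D:weak}
$\CK$ is \emph{weakly h-minimal} if, in every model of $T$ and for every definable $W\sub K\times\RV_n^k$, the family of closed balls which are split by some fibre $W_\xi$ is thin.
\end{definition}

Being $(q,N)$-thin is a first order property, so it suffices to check this in one sufficiently saturated model.

\subsection{Examples}

\begin{proposition}\label{P:P}
$0$-h-minimal fields and P-minimal fields satisfy the conclusion of Fact \ref{F:h}(1), and are weakly h-minimal.
\end{proposition}
\begin{proof}
Let $\CK$ be P-minimal. The kernel of $\RV_n^\times\to\Gamma$ is finite, say of order $e$. As $\Gamma$ is torsion free, this kernel contains no nontrivial $e$-th power. Hence $\RV_n^\times$ embeds in $\Gamma\times\RV_n^\times/(\RV_n^\times)^e$, definably in the pure valued field, and the second factor is finite. By Fact \ref{F:P}, every definable $W\sub K\times\RV_n^k$ is therefore definable in the pure valued field, and Fact \ref{F:h}(3) and (1) apply to it.

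In either case, let $C$ $q$-prepare all the $W_\xi$. If some $W_\xi$ splits $B(x,r)$ then $B(x,r/|q|)$ meets $C$. So the family of split balls is $(q,\#C+1)$-thin.
\end{proof}

\begin{proposition}\label{P:C}
C-minimal fields of residue characteristic $0$ are weakly h-minimal.
\end{proposition}
\begin{proof}
Assume that $\CK$ is sufficiently saturated. A definable $X\sub K$ is a Boolean combination of points and of open and closed balls. Choosing a point in each of these gives a finite set which meets every ball split by $X$. By saturation, its size is bounded as $X$ varies in a definable family. We note a consequence.

$(*)$ \emph{If $Y$ is an infinite definable set of closed balls of radius $s$, there is a closed ball $b$ of radius greater than $s$, all of whose closed subballs of radius $s$ belong to $Y$.}

Indeed, some member of $Y$ misses the finite set attached to $\bigcup Y$. As $\Gamma$ is dense, it lies in a larger closed ball which still misses that set, and this ball is contained in $\bigcup Y$.

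Let $W\sub K\times\RV^k$ be definable and let $\CT$ be the family of closed balls split by some $W_\xi$. It is closed under passing to larger balls. Fix $N$ such that no $W_\xi$ splits more than $N$ disjoint balls.

\begin{claim}
For each $s\in\Gamma$, only finitely many members of $\CT$ have radius $s$.
\end{claim}
\begin{claimproof}
For $\gamma\in(\Gamma\cup\{0\})^k$, let $E_\gamma$ be the set of $\xi\in\RV^k$ of value $\gamma$. It embeds definably in $\bk^k$. Let $Y_\gamma$ be the set of closed balls of radius $s$ split by some $W_\xi$ with $\xi\in E_\gamma$.

Suppose that $Y_\gamma$ is infinite. Take $b$ as in $(*)$ and closed balls $b_1\subsetneq b_2\subsetneq\cdots$ inside $b$, of radius greater than $s$. Let $Z_i$ be the set of $(\xi,j)\in E_\gamma\times\{1,\dots,N\}$ such that $W_\xi$ splits at least $j$ closed subballs of $b_i$ of radius $s$. Since $b_{i+1}\setminus b_i$ contains a member of $Y_\gamma$, we have $Z_i\subsetneq Z_{i+1}$. The $Z_i$ are uniformly definable, which is impossible as $\bk$ is stable and stably embedded. So every $Y_\gamma$ is finite.

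Suppose that $\bigcup_\gamma Y_\gamma$ is infinite. Take $b$ as in $(*)$ and identify its maximal open subballs with $\bk$. Those containing a member of $Y_\gamma$ form a finite set $S_\gamma\sub\bk$, and $\bigcup_\gamma S_\gamma=\bk$. But by Fact \ref{F:C} there are only finitely many distinct $S_\gamma$, a contradiction.
\end{claimproof}

Assume that $\CT$ is not thin. Then there is an indiscernible sequence $(x_i,r_i)_{-1\leq i\leq\omega}$ such that the $B(x_i,r_i)$ are pairwise disjoint members of $\CT$. A nonconstant indiscernible sequence in a valued field is equidistant or is pseudo-Cauchy in one of the two directions. So, for $c=x_\omega$ or $c=x_{-1}$, we have $|x_i-x_j|=\max(|x_i-c|,|x_j-c|)$ whenever $0\leq i<j<\omega$. The open balls $U_i=\{y:|y-x_i|<|x_i-c|\}$, for $0\leq i<\omega$, are then pairwise disjoint.

By saturation there is $\lambda<1$ with $r_i\leq\lambda|x_i-c|$ for all these $i$. The definable set
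\[X=\{x\neq c:B(x,\lambda|x-c|)\in\CT\}\]
contains each of these $x_i$ and splits only finitely many $U_i$. So it contains some $U_i$. Then $\CT$ contains all closed subballs of $U_i$ of radius $\lambda|x_i-c|$. There are infinitely many of them, contradicting the claim.
\end{proof}

\subsection{Generic balls}

\textbf{In this subsection $\CK$ is weakly h-minimal and sufficiently saturated, and $A\sub K$ is small.}

\begin{definition}
A coarse ball is \emph{$A$-homogeneous} if all its points have the same type over $A\cup\RV_\bullet$. It is \emph{$A$-generic} if it is $A$-homogeneous and, in case $\|K^\times\|$ is dense, properly contained in an $A$-homogeneous coarse ball.
\end{definition}

For a function $f$ we write $\Delta_uf(x)=f(x+u)-f(x)$.

\begin{lemma}\label{L:generic}
\begin{enumerate}
\item Let $W\sub K\times\RV_n^k$ be definable. In a family of pairwise disjoint coarse balls, only finitely many are split by some fibre of $W$.
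\item In a small family of pairwise disjoint coarse balls, all but at most $|A|+|T|$ are $A$-generic.
\item A coarse ball of radius $R$ contains $A$-generic coarse balls of every radius $\rho<R$.
\item Let $f$ be $(A\cup\RV_\bullet)$-definable, and let $x,x'$ lie in one $A$-homogeneous coarse ball. For every $u$ there is $u'\approx u$ with $\Delta_{u'}f(x')\approx\Delta_uf(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A split coarse ball contains a split closed ball together with its hull.

(2) If $\|K^\times\|$ is dense, first use saturation to enlarge all the balls, keeping them disjoint. Now apply (1) to every $A$-definable $W$.

(3) Let $x$ be in the ball and $\|t\|=R$. The coarse balls of radius $\rho$ around the points $x+jt$, $j\in\mathbb Z$, are pairwise disjoint. By saturation, $B(x,|t|)$ contains any small number of pairwise disjoint coarse balls of radius $\rho$. Apply (2).

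(4) The points $x,x'$ have the same type over the parameters of $f$ and the elements $\rv_n(u)$, $\rv_n(\Delta_uf(x))$, $n\geq1$. Apply saturation.
\end{proof}

\section{Divided differences on homogeneous balls}\label{S:slopes}

\textbf{Throughout this section $\CK$ is weakly h-minimal and sufficiently saturated, $A\sub K$ is small, $f:K\to K$ is $(A\cup\RV_\bullet)$-definable, and $B$ is an $A$-homogeneous coarse ball of radius $R$.}

We first show that, for points of $B$ at distance less than $R$, the leading term of $m_f$ depends only on the distance. We then show that it does not depend on the distance either, and finally treat points at distance exactly $R$.

\subsection{The slope at a given scale}

\begin{lemma}\label{L:secant}
Let $\rho<R$. The $\approx$-class of $m_f(x,y)$ is the same for all $x,y\in B$ with $\|x-y\|=\rho$. Denote it by $\sigma(\rho)$. There is $\rho'<\rho$ such that $\sigma$ is constant on $[\rho',\rho]$.
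\end{lemma}
\begin{proof}
Fix $t$ with $\|t\|=\rho$. By Lemma \ref{L:generic}(3), choose $x\in B$ such that the coarse ball of radius $\rho$ around $x$ is $At$-homogeneous. Put $d=m_f(x,x+t)$ and subtract the secant line:
\[h(y)=f(y)-f(x)-d(y-x).\]
For $j\in\mathbb N$ let $x_j=x+jt$. By the choice of $x$ we have $\Delta_tf(x_j)\approx dt$ for all $j$. Hence
\[h(x_j)=\sum_{i<j}(\Delta_tf(x_i)-dt)\prec dt.\]

The sets $U_j=\{y:\|y-x_j\|<\rho\}$ are pairwise disjoint, and any two points of $U_j$ lie in a coarse ball contained in $U_j$. By Lemma \ref{L:generic}(1), applied to the graph of $\rv\circ h$, there is $j$ such that $\rv\circ h$ is constant on $U_j$. Thus, for $\|u\|<\rho$, the element
\[\Delta_uf(x_j)-du=h(x_j+u)-h(x_j)\]
is zero or has absolute value less than $|h(x_j)|$.

If $h(x_j)=0$, choose any $\rho'<\rho$. Otherwise $d\neq0$ and $\rho_0=\|h(x_j)/d\|<\rho$. In that case take $\rho'=\rho_0$ in residue characteristic $0$, and $\rho_0<\rho'<\rho$ in mixed characteristic. For $z=x_j$ we now have
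\begin{align}
\Delta_uf(z)&\prec dt &&\text{if }\|u\|<\rho,\label{E:small}\\
\Delta_uf(z)&\approx du &&\text{if }\rho'\leq\|u\|<\rho.\label{E:slope}
\end{align}
By Lemma \ref{L:generic}(4), both statements hold for every $z\in B$.

Let $z\in B$. By the same lemma there is $t'\approx t$ with $\Delta_{t'}f(z)\approx dt$. By \eqref{E:small}, applied at $z+t'$ with $u=t-t'$, we get $\Delta_tf(z)\approx dt$. So $m_f(z,z+t)\approx d$ for all $z\in B$.

Finally, by \eqref{E:slope}, the class of $d$ is the class of $m_f$ at all distances sufficiently close to $\rho$ from below. So it does not depend on the choice of $t$. Both assertions follow.
\end{proof}

If $\rho_1<\rho_2<R$, then two points of $B$ at distance $\rho_1$ are both at distance $\rho_2$ from some third point of $B$. The ultrametric inequality gives
\begin{equation}\label{E:mono}
\|\sigma(\rho_1)\|\,\rho_1\leq\|\sigma(\rho_2)\|\,\rho_2.
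\end{equation}

\subsection{Comparing scales}

\begin{proposition}\label{P:constant}
The function $\sigma$ is constant in each of the following cases:
\begin{enumerate}
\item $K$ has mixed characteristic or $\Gamma$ is discrete, and $\Gamma$ has no definable valuational cut.
\item $K$ has residue characteristic $0$, and $\Gamma$ is dense and definably complete.
\end{enumerate}
In particular, $\sigma$ is constant whenever $\Gamma$ is definably complete.
\end{proposition}
\begin{proof}
(1) Let $\theta=|p|$ if the residue characteristic is $p>0$. Otherwise let $\theta$ be the largest element of $\Gamma$ below $1$. Fix $x\in B$, $n\geq1$ and $r_0\in\Gamma$ with $\|r_0\|<R$. For $r\leq r_0$ let $\sigma_n(r)=\rv_n(m_f(x,y))$, where $|y-x|=r$. By Lemma \ref{L:secant}, this is a well defined function. It is definable, and constant on each interval $[\theta r,r]$: in mixed characteristic because $\|\theta\|=1$, and otherwise by the last assertion of that lemma. The definable final segment
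\[Z=\{r\in\Gamma: r\geq r_0\text{ or }\sigma_n\text{ is constant on }[r,r_0]\}\]
therefore satisfies $\theta Z=Z$. It cannot determine a cut, so $Z=\Gamma$. As $n$ and $r_0$ were arbitrary, $\sigma$ is constant.

(2) Here $\|\cdot\|=|\cdot|$, and $\mu(r)=|\sigma(r)|$ is a definable function.

\emph{Step 1: $\mu$ is weakly increasing.} Otherwise, for some $r_2<R$, the set
\[S=\{r\leq r_2:\mu(r)>\mu(r_2)\}\]
is nonempty. Let $r^*=\sup S$. By Lemma \ref{L:secant}, $\mu$ is constant on some $[r',r^*]$ with $r'<r^*$. This interval meets $S$, so $r^*\in S$ and $r^*<r_2$. By density, there is $r\in(r^*,r_2]$ with $\mu(r_2)r<\mu(r^*)r^*$. As $r\notin S$, we get $\mu(r)r<\mu(r^*)r^*$, contradicting \eqref{E:mono}.

\emph{Step 2: $\sigma$ is constant.} Let $r_1<r_2<R$ and $d\in\sigma(r_2)$. Choose an $Ad$-homogeneous ball $B'\sub B$ of radius strictly between $r_2$ and $R$, and let $h(y)=f(y)-dy$. For points of $B'$ at distance $r_2$ we have $m_h=m_f-d\prec d$. By Step 1, applied to $h$ and $B'$, the same holds at distance $r_1$. So $d\in\sigma(r_1)$.
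\end{proof}

When $\|K^\times\|$ is discrete, a generic ball need not lie in a larger homogeneous one, so the distance $R$ needs its own argument. It uses the averaging trick of \cite[Lemma 2.5.3]{CHR}.

\begin{lemma}\label{L:top}
Assume that $K$ has residue characteristic $0$, and that $m_f(x,y)\approx d$ for all $x,y\in B$ with $0<|x-y|<R$. If $d=0$ or $\Gamma$ is discrete, then $m_f(x,y)\approx d$ for all distinct $x,y\in B$.
\end{lemma}
\begin{proof}
Fix $a\in B$ and $t$ with $|t|=R$. Let $h(x)=f(x)-dx$ and $J=\{u:u\prec dt\}$, a $\mathbb Q$-subspace of $K$. It suffices to show that $h$ is constant modulo $J$ on $B$.

For $\xi\in\bk$, let $B_\xi=\{x\in B:\res((x-a)/t)=\xi\}$. If $d=0$, each $h(B_\xi)$ is a point, which splits every ball containing it. If $d\neq0$, then $J=B(0,\theta|d|R)$, where $\theta$ is the largest element of $\Gamma$ below $1$. Any two points of $h(B_\xi)$ are then at distance less than $\theta|d|R$, so $h(B_\xi)$ is a proper subset of a coset of $J$. In both cases Lemma \ref{L:generic}(1), applied to the family $(h(B_\xi))_\xi$, shows that $h(B)$ meets only finitely many cosets of $J$. Let $h(x_1),\dots,h(x_l)$ represent them.

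For $x\in B$, let $e(x)\in K/J$ be the average of the finite set
\[\{f(x)-f(y)-d(x-y)+J:\ |y-x|\leq R\}.\]
This set depends on $d$ only through $\rv(d)$. The map $\rv$ is constant on each nonzero coset of $J$, and we give it the value $0$ on the zero coset. Then $\rv(e(x))$ is defined from $x$ by one formula over $A\cup\RV$, so it is constant on $B$.

We have $e(x)=h(x)-\frac1l\sum_ih(x_i)+J$, so $\sum_ie(x_i)=0$. In residue characteristic $0$, a sum of elements outside $J$ with the same leading term lies outside $J$. Hence $e$ vanishes on $B$, as required.
\end{proof}

\begin{corollary}\label{C:generic}
Assume that $\Gamma$ is definably complete and $B$ is $A$-generic. There is $d$ such that $m_f(x,y)\approx d$ for all distinct $x,y\in B$. If $d\neq0$, then $f(B(x,r))=B(f(x),|d|r)$ whenever $B(x,r)\sub B$.
\end{corollary}
\begin{proof}
If $\|K^\times\|$ is dense, the first assertion is Proposition \ref{P:constant} for a larger homogeneous ball. Otherwise it follows from that proposition and Lemma \ref{L:top}.

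Let $d\neq0$, so that $f$ multiplies distances in $B$ by $|d|$. Suppose first that $\|r\|<R$. Take $t$ with $\|t\|=R$, and let $x_j=x+jt$ and $X=f(B(x,|t|))$. The hulls of the balls $B(f(x_j),|d|r)$ are pairwise disjoint and meet $X$. By Lemma \ref{L:generic}(1), one of them lies in $X$. So $f(B(x_j,r))=B(f(x_j),|d|r)$ for some $j$. By homogeneity, the same equality holds at every point of $B$.

In general, let $z\in B(f(x),|d|r)$ and $y=x+(z-f(x))/d$. Then $y\in B$ and $\|f(y)-z\|<\|d\|R$. By the first case $z\in f(B)$, and its preimage in $B$ lies in $B(x,r)$.
\end{proof}

\section{The Jacobian property}

\subsection{The main theorem}

Call a closed ball \emph{$n$-bad} for $f$ if clause (1) or clause (2) of Theorem \ref{T:A} fails on it. The $n$-bad balls form a definable family.

\begin{theorem}\label{T:JP}
Let $\CK$ be weakly h-minimal with $\Gamma$ definably complete. Let $(f_a)_a$ be a definable family of functions $K\to K$, and let $n\geq1$. There are $q,N$ such that, for every $a$, the family of $n$-bad balls for $f_a$ is $(q,N)$-thin.

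Consequently, for each $a$ there is $C\sub K^s$ of size at most $N$ such that $f_a$ satisfies (1) and (2) of Theorem \ref{T:A} on every ball $q$-next to $C$. If definable chains of closed balls have nonempty intersection, we may take $C\sub K$.
\end{theorem}
\begin{proof}
For given $q,N$ the first assertion is first order, so in proving it we may assume that $\CK$ is sufficiently saturated. If no pair $(q,N)$ works, saturation gives a single $f=f_a$ whose family of $n$-bad balls is not thin. Let $f$ be defined over a finite set $A$. There are more than $|T|$ many $n$-bad balls with pairwise disjoint hulls. By Lemma \ref{L:generic}(2), one of the hulls is $A$-generic. This contradicts Corollary \ref{C:generic}.

Return to the original model and apply Lemma \ref{L:centres}. A ball $B$ which is $q$-next to $C$ contains no $n$-bad ball. Any two pairs of distinct points of $B$ lie in a common closed ball contained in $B$, so (1) and (2) hold on $B$.
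\end{proof}

\begin{corollary}\label{C:main}
Theorem \ref{T:A} holds.
\end{corollary}
\begin{proof}
Combine Theorem \ref{T:JP} with Propositions \ref{P:P} and \ref{P:C} and Facts \ref{F:P} and \ref{F:C}.
\end{proof}

In a C-minimal field of mixed characteristic, the fibres of $\RV_p$ over $\Gamma$ are unstable, and the proof of Proposition \ref{P:C} does not apply.

\begin{question}\label{Q:mixed}
Are C-minimal fields of mixed characteristic weakly h-minimal? A positive answer would extend Theorem \ref{T:A} to all C-minimal fields of characteristic $0$.
\end{question}

\subsection{Generic differentiability}

We now repeat the secant argument, with the Jacobian property at our disposal. As in \cite{AHHJP}, the derivative is allowed to lie in the completion $\widehat K$.

\begin{theorem}\label{T:diff}
Let $\CK$ be weakly h-minimal with $\Gamma$ definably complete, and let $f:K\to K$ be definable. For all but finitely many $a\in K$, the limit $\lim_{(x,y)\to(a,a)}m_f(x,y)$ exists in $\widehat K$.
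\end{theorem}
\begin{proof}
Let $\phi(a,r,\epsilon)$ say that any two divided differences of $f$ on $B(a,r)$ differ by at most $\epsilon$. The limit exists at $a$ exactly when $\forall\epsilon\,\exists r\,\phi(a,r,\epsilon)$, with $r,\epsilon$ ranging over $\Gamma$. So we may assume that $\CK$ is sufficiently saturated. Let $f$ be defined over a finite set $A$. If the exceptional set were infinite, we could surround more than $|T|$ of its points by pairwise disjoint coarse balls, one of which would be $A$-generic. It is therefore enough to treat points of an $A$-generic coarse ball $B$.

Let $R$ be the radius of $B$, and let $m_f\approx d$ on $B$. Fix $R'<R$ and $\theta<1$ in $\|K^\times\|$. Let $\rho<R'$, choose $t$ with $\|t\|=\rho$, and put $g(y)=m_f(y,y+t)$. Take an $At$-generic coarse ball $B'\sub B$ of radius $R'$. By Corollary \ref{C:generic}, $g$ multiplies coarse distances in $B'$ by a constant. Since $g\approx d$ on $B'$, this constant is at most $\|d\|/R'$.

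Fix $x\in B'$. Let $\eta=\|d\|\rho/R'$, $x_j=x+jt$ and $h(y)=f(y)-f(x)-g(x)(y-x)$. Then
\[\|h(x_j)\|=\Big\|t\sum_{i<j}(g(x_i)-g(x))\Big\|\leq\eta\rho.\]
By Lemma \ref{L:generic}(1) and the thinness of the family of $1$-bad balls for $h$, there is $j$ such that both $\rv\circ h$ and $\rv\circ m_h$ are constant on $U_j=\{y:\|y-x_j\|<\rho\}$. Comparing $x_j$ with a point at coarse distance $\theta\rho$ from it, we get $\|m_h\|\leq\eta/\theta$ on $U_j$.

Since $m_h=m_f-g(x)$, it follows that $\phi(x_j,r,\epsilon)$ holds whenever $\|r\|<\rho$ and $\|\epsilon\|>\eta/\theta$. By homogeneity, the same is true at every point of $B$. Finally, $\eta/\theta$ tends to $0$ with $\rho$.
\end{proof}

\section{Hensel minimality}

\begin{theorem}\label{T:01}
Let $\CK$ be $0$-h-minimal, and assume that $\Gamma$ has no definable nontrivial proper convex subgroup. Then $\CK$ is $1$-h-minimal.
\end{theorem}
\begin{proof}
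We check the conditions of Fact \ref{F:h}(2). They descend from elementary extensions, so we may assume that $\CK$ is sufficiently saturated and $A$ is small. Let $f$ be $(A\cup\RV_n)$-definable.

Call a coarse ball \emph{$A$-free} if it misses $\acl(A)$. By $0$-h-minimality, such a ball is $A$-homogeneous. If $\|K^\times\|$ is dense then, by saturation, it lies in a larger $A$-free ball. On an $A$-free ball the function $\sigma$ is constant. This is Proposition \ref{P:constant}(1), except when $K$ has residue characteristic $0$ and $\Gamma$ is dense, where it is Proposition \ref{P:dense} of the appendix. Using a larger ball or Lemma \ref{L:top}, we conclude that $\rv\circ m_f$ is constant on each $A$-free ball.

Suppose that $x\neq y$ and $x'\neq y'$, and that for all $q$ and $c\in\acl(A)$ the map $z\mapsto\rv_q(z-c)$ takes one value on $\{x,y,x',y'\}$. Then the four points lie in an $A$-free ball, so $\rv(m_f(x,y))=\rv(m_f(x',y'))$. By compactness, there are a finite $A$-definable $C$ and $q$ such that $\rv\circ m_f$ is constant on each ball $q$-next to $C$. This gives the first condition.

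An infinite definable subset of $K$ contains a ball, so the set $E$ of $e\in K$ with $f^{-1}(e)$ infinite is definable. If $e\in E$, then $f$ takes the value $e$ twice on some ball $q$-next to $C$, hence on all of that ball. So $e$ is definable over $A\cup C\cup\RV_\bullet$. Preparing $\{e\}$ shows that $e\in\acl(A)$. Thus $E$ is small, and therefore finite.
\end{proof}

\begin{corollary}\label{C:skolem}
A P-minimal field with definable Skolem functions is $1$-h-minimal.
\end{corollary}
\begin{proof}
Work in any model. An $(A\cup\RV_n)$-definable subset of $K$ is a fibre of an $A$-definable $W\sub K\times\RV_n^k$. By Proposition \ref{P:P}, for some $q$ and $N$ there is a set of size $N$ which $q$-prepares every fibre of $W$. This is a first order statement over $A$, so such a set can be found in the elementary substructure $\dcl(A)$. Hence $\CK$ is $0$-h-minimal. Its value group is definably complete, so Theorem \ref{T:01} applies.
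\end{proof}

\appendix
\section{A mean value theorem}

We supply the remaining case of Theorem \ref{T:01}. The argument is modelled on two steps of \cite{AHHJP}: the use of exchange between a slope and a point in its proof of generic differentiability, and the mean value theorem in its appendix.

\textbf{Throughout, $\CK$ is $0$-h-minimal of residue characteristic $0$ and sufficiently saturated, and $A\sub K$ is small.} Closures are taken in the field sort, and $A$-free means disjoint from $\acl(A)$. By the definition of $0$-h-minimality and \cite[Lemma 2.3.1(4)]{CHRV}, which gives a definable injection of any finite definable set into a power of $\RV$ without new parameters, we have
\begin{equation}\label{E:acl}
\acl(A)=\dcl(A\cup\RV)=\acl(A\cup\RV).
\end{equation}

Exchange belongs to the dimension theory of Hensel minimal fields; see \cite[\S5.3]{CHR}. We include a proof to make clear that $0$-h-minimality suffices.

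\begin{lemma}\label{L:exchange}
If $b\in\acl(Aa)\setminus\acl(A)$, then $a\in\acl(Ab)$.
\end{lemma}
\begin{proof}
Suppose not. Write $b=f(a)$ with $f$ definable over $A\cup\RV$. Let $P$ be the set of $z$ with $\rv(z-c)=\rv(a-c)$ for all $c\in\acl(A)$. If $f$ were constant on $P$, compactness and \eqref{E:acl} would give $b\in\acl(A)$. So there is $a'\in P$ with $f(a')\neq b$.

Let $C$ be a finite $Ab$-definable set which $1$-prepares $f^{-1}(b)$. Let $c\in C$ be closest to $a$, and put $r=|a-c|>0$. Then $f$ is constant on the open ball of radius $r$ around $a$. So $r\leq|a-a'|$, and $B(a,r)$ is $A$-free. By homogeneity, $f$ is constant on every open ball of radius $r$ in $B(a,r)$. By Lemma \ref{L:top} with $d=0$, it is constant on $B(a,r)$. Thus $c\in\acl(A,f(c))$. As $a$ and $c$ have the same type over $A\cup\RV$, we get $a\in\acl(A,f(a))$, a contradiction.
\end{proof}

\begin{theorem}\label{T:MVT}
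Let $f$ be $(A\cup\RV)$-definable and let $B$ be an $A$-free closed ball. For distinct $x,y\in B$ there is $c\in B(x,|x-y|)$ with $m_f(x,y)\in\acl(Ac)$. Consequently, $\rv\circ m_f$ takes only finitely many values on $B$.
\end{theorem}
\begin{proof}
Let $d=m_f(x,y)$, $B'=B(x,|x-y|)$ and $h(z)=f(z)-dz$, so that $h(x)=h(y)$. If $B'$ contains some $c\in\acl(Ad)$, then $d\in\acl(Ac)$ by exchange. So assume that $B'$ is $Ad$-free.

If $h(x)\notin\acl(Ad)$, exchange and \eqref{E:acl} give an $(Ad\cup\RV)$-definable $g$ with $g(h(x))=x$. By homogeneity $g(h(y))=y$, which is absurd. So $h(x)\in\acl(Ad)$, and by homogeneity $h$ is constant on $B'$. Then $d$ is the slope of $f$ near $x$, so $d\in\acl(Ax)$ and we take $c=x$.

By homogeneity, the small set $\rv(\acl(Ac))$ does not depend on $c\in B$. It contains the definable set of values of $\rv\circ m_f$ on $B$, which is therefore finite.
\end{proof}

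\begin{proposition}\label{P:dense}
Assume that $\Gamma$ is dense and has no definable valuational cut. For $f$ and $B$ as in Theorem \ref{T:MVT}, the function $\sigma$ of Lemma \ref{L:secant} is constant.
\end{proposition}
\begin{proof}
We follow the proof of Proposition \ref{P:constant}(2). In Step 2 the ball $B'$ can be chosen $Ad$-free, by saturation, so only Step 1 needs a new argument.

Suppose that $S=\{r\leq r_2:\mu(r)>\mu(r_2)\}$ is nonempty. By \eqref{E:mono}, $\mu(r_2)\neq0$. By Theorem \ref{T:MVT} and density, there is $\theta>1$ with $\theta\mu(r_2)<\mu(r)$ for all $r\in S$. For $r\in S$, \eqref{E:mono} gives $\mu(r_2)r_2\geq\mu(r)r>\theta\mu(r_2)r$, so $\theta r<r_2$. It then gives $\mu(\theta r)\geq\mu(r)/\theta>\mu(r_2)$. Thus $\theta S\sub S$, and the initial segment generated by $S$ determines a definable valuational cut, a contradiction.
\end{proof}

\end{document}
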